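\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}

\newcommand\ot{\otimes}
\newcommand\ttt{{\rm t}}
\newcommand\spa{\operatorname{span}}
\newcommand\V{\mathcal V}

\begin{document}

\title[Exposedness of the Ha--Kye maps]{A short proof that the Ha--Kye maps are exposed and indecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ha and Kye found a four-parameter family of exposed indecomposable positive linear maps
from $M_2$ into $M_4$. We give a short self-contained proof of their theorem for the full
range of parameters. Positivity is read off from a sum of three squares. Exposedness follows
by comparing degrees: the kernel vector of the image of a rank one matrix has one cubic entry
and three quadratic entries. The proof needs no exposedness criterion, no irreducibility and
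no rank computation for a coefficient matrix.
\end{abstract}

\maketitle

\section{Introduction}

A linear map between matrix algebras is positive if it preserves positive semi-definiteness.
Such maps form a convex cone which is dual to the cone of separable states \cite{eom-kye,horo},
and so they serve to detect entanglement. A positive map is called exposed if it generates an
exposed ray of this cone. It is called decomposable if it is the sum of a completely positive map
and a completely copositive map, or equivalently \cite{choi}, a finite sum of maps of the forms
\begin{equation}\label{elem}
X\mapsto V^*XV,\qquad X\mapsto V^*X^\ttt V.
\end{equation}
Exposed maps suffice to detect all entangled states, and only indecomposable maps detect those
with positive partial transposes. Examples with both properties were given in
\cite{chrus,ha-kye-choi,sar-chrus}.

Starting from an example of Woronowicz \cite{woro}, Ha and Kye \cite{ha-kye} introduced the map
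$\Phi=\Phi[a,b,c,d]:M_2\to M_4$ whose value at
$\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$ is
$$
\begin{pmatrix}
hx-cd(y+z)+kw & -gx+gz &0&0\\
-gx+gy& ax &z &0\\
0&y &bw&-cz-dw\\
0&0&-cy-dw&ex+fw
\end{pmatrix}.
$$
Here $a,b,c,d>0$ satisfy $ab>1$, and
\begin{equation}\label{param}
\begin{gathered}
e=\frac{ac(c+d)}{ab-1},\qquad f=\frac{ad(c+d)}{ab-1},\qquad g=\sqrt{acd},\\
h=be-c^2,\qquad k=bf-d^2.
\end{gathered}
\end{equation}
Their main result \cite[Theorem 3.2]{ha-kye} states that $\Phi$ is positive, exposed and indecomposable.

Their proof, which is the only one we know of, rests on a criterion of Woronowicz
(see \cite[Section 4]{kye}). It says that a unital positive map $\phi:M_m\to M_n$ is exposed if it
is irreducible, that is, its range has trivial commutant, and
\begin{equation}\label{dim}
\dim\spa\{A\ot\xi: A\ge 0,\ \phi(A)\xi=0\}=n(m^2-1).
\end{equation}
The same condition is used in \cite{sar-chrus} and, more recently, in \cite{netzer}.
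To apply it to $\Phi$, one needs a non-unital version of the criterion \cite{chrus-sar}, a proof of
irreducibility, and the rank of a $16\times 12$ matrix depending on $a,b,c,d$. The last two are left
to the reader in \cite{ha-kye}.

In this note we replace all of these by a comparison of degrees. Suppose that a positive map $\Psi$
has all the zeros of $\Phi$. Degrees and Hermitian symmetry show that the $(2,2)$ entry of $\Psi$ is
a multiple of that of $\Phi$, and two substitutions then show that this single entry determines $\Psi$.
This is the new step. We take from \cite{ha-kye} the matrices $P_\alpha$, the kernel vectors
$|y_\alpha\rangle$, the use of monomials in $\alpha$ and $\bar\alpha$, and the idea of deducing
indecomposability from exposedness. The exposing functional is the usual one, as in \cite{chrus-sar}.

We fix notation in the next section and prove the theorem in Section 3. Section 4 compares the
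argument with the condition (\ref{dim}), and is not needed for the proof.

\section{Exposed maps and polynomial matrices}

To show that a nonzero positive map $\phi$ is exposed, we have to find a linear functional $L$ which is
nonnegative on positive maps, such that the positive maps annihilated by $L$ are exactly the
nonnegative multiples of $\phi$.

A linear map on $M_2$ is determined by its values at the matrices
$$
P_\alpha=\begin{pmatrix}1&\bar\alpha\\ \alpha&|\alpha|^2\end{pmatrix},\qquad \alpha\in\mathbb C.
$$
It is positive if and only if these values are positive semi-definite, because positive multiples of the
$P_\alpha$ are dense among the positive semi-definite matrices of rank one. As functions of $\alpha$,
the entries of these values belong to the space
$$
\V=\spa\{1,\ \alpha,\ \bar\alpha,\ \alpha\bar\alpha\}.
$$

If a polynomial in $\alpha$ and $\bar\alpha$ vanishes on a disk, then all its coefficients are zero,
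since an invertible linear substitution turns it into a polynomial in the real and imaginary parts of $\alpha$.
In a polynomial identity we may therefore treat $\alpha$ and $\beta:=\bar\alpha$ as independent complex
variables. Degree means total degree unless a variable is specified. Complex conjugation does not change it.

\section{Positivity and exposedness}

Put
$$
\begin{aligned}
C&=c+d\alpha, &\qquad E&=e+f|\alpha|^2,\\
G&=g(1-\alpha), & H&=h-cd(\alpha+\bar\alpha)+k|\alpha|^2,
\end{aligned}
$$
so that
$$
\Phi(P_\alpha)=
\begin{pmatrix}
H&-G&0&0\\
-\bar G&a&\alpha&0\\
0&\bar\alpha&b|\alpha|^2&-\alpha\bar C\\
0&0&-\bar\alpha C&E
\end{pmatrix}.
$$
By (\ref{param}) we have $bE=H+|C|^2$, and hence
$$
aH-E=(ab-1)E-a|C|^2=a\bigl[(c+d)(c+d|\alpha|^2)-|c+d\alpha|^2\bigr]=|G|^2.
$$
Since $E>0$, this gives $H>0$. Its coefficient of $|\alpha|^2$ gives $ak=f+g^2$, so $k>0$.
Substituting $a=(|G|^2+E)/H$ and $b=(H+|C|^2)/E$ in the matrix, we obtain
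$$
\langle\xi|\Phi(P_\alpha)|\xi\rangle
=\frac{|H\xi_1-G\xi_2|^2}{H}
+\frac{|E\xi_2+\alpha H\xi_3|^2}{EH}
+\frac{|E\xi_4-\bar\alpha C\xi_3|^2}{E}
$$
for every $|\xi\rangle\in\mathbb C^4$. Thus $\Phi$ is positive. The three squares vanish together
exactly on the multiples of
$$
|y_\alpha\rangle=(\alpha G,\ \alpha H,\ -E,\ -\bar\alpha C)^\ttt,
$$
so this vector spans the kernel of $\Phi(P_\alpha)$, and $\Phi(P_\alpha)$ has rank three.

We now show that these kernel vectors determine $\Phi$ up to a scalar. A row $p=(p_1,p_2,p_3,p_4)\in\V^4$
annihilates $|y_\alpha\rangle$ for all $\alpha$ if and only if
\begin{equation}\label{row}
\alpha G\,p_1+\alpha H\,p_2=E\,p_3+\beta C\,p_4
\end{equation}
in $\mathbb C[\alpha,\beta]$. The polynomial $\alpha H$ has degree three because $k\neq 0$, whereas
$\alpha G$, $E$ and $\beta C$ have degree two. Hence every solution of (\ref{row}) satisfies
\begin{equation}\label{deg}
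\deg p_1,\ \deg p_3,\ \deg p_4\le n\quad\Longrightarrow\quad \deg p_2\le n-1.
\end{equation}
We write $r=(0,0,-\beta C,E)$ for the last row of $\Phi(P_\alpha)$.

\begin{lemma}\label{lem}
If $p\in\V^4$ satisfies {\rm (\ref{row})} and $p_2=0$, then $p$ is a constant multiple of $r$.
\end{lemma}

\begin{proof}
The equation reads
$$
g\alpha(1-\alpha)\,p_1=(e+f\alpha\beta)\,p_3+\beta(c+d\alpha)\,p_4.
$$
The right side has degree at most two in $\alpha$, so $p_1=s+t\beta$ with constants $s$ and $t$.
At $\beta=0$ the right side has degree at most one in $\alpha$, so $s=0$.
At $(\alpha,\beta)=(-c/d,1)$ it vanishes because $ed=fc$, while $\alpha(1-\alpha)\ne0$, so $t=0$.
We are left with $Ep_3=-\beta Cp_4$. Neither of the linear polynomials $\beta$ and $C$ divides $E$,
so $E$ divides $p_4$. The quotient is constant since $\deg p_4\le 2$, and the assertion follows.
\end{proof}

\begin{proposition}\label{unique}
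Suppose that a linear map $\Psi:M_2\to M_4$ preserves Hermiticity and satisfies
$\Psi(P_\alpha)|y_\alpha\rangle=0$ for $|\alpha|\le 1$. Then $\Psi$ is a real multiple of $\Phi$.
\end{proposition}

\begin{proof}
Every row of $\Psi(P_\alpha)$ satisfies (\ref{row}). By (\ref{deg}) with $n=2$, the entries of the second
column have degree at most one. The matrix is Hermitian, so the same holds for the second row.
Applying (\ref{deg}) to this row with $n=1$, we see that the $(2,2)$ entry is a constant,
say $\lambda a$ with $\lambda\in\mathbb R$.

Consider the Hermitian matrix $N=(\Psi-\lambda\Phi)(P_\alpha)$. Its rows satisfy (\ref{row}) and $N_{22}=0$.
By Lemma \ref{lem} its second row is a constant multiple of $r$. This row has degree at most one,
so it is zero. Then the second column is zero as well, and Lemma \ref{lem} shows that the $i$-th row
of $N$ is $t_ir$ for a constant $t_i$. In particular the first two columns vanish, and hence so do the
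first two rows. Finally, $N_{34}=t_3E$ is the complex conjugate of $N_{43}=-t_4\bar\alpha C$.
Taking $\alpha=0$ gives $t_3=0$, and then $t_4=0$. Thus $N=0$.
\end{proof}

\begin{theorem}[Ha and Kye \cite{ha-kye}]\label{main}
Let $a,b,c,d>0$ and $ab>1$. Then $\Phi[a,b,c,d]:M_2\to M_4$ is a positive map which is exposed and indecomposable.
\end{theorem}

\begin{proof}
Positivity was shown above. The linear functional
$$
L(\Psi)=\int_{|\alpha|\le 1}\langle y_\alpha|\Psi(P_\alpha)|y_\alpha\rangle\,dA(\alpha),
$$
where $dA$ is the area measure, is nonnegative on positive maps and vanishes at $\Phi$.
Let $\Psi$ be a positive map with $L(\Psi)=0$. The integrand is continuous and nonnegative, so it vanishes
on the disk. Since $\Psi(P_\alpha)\ge0$, this means that $\Psi(P_\alpha)|y_\alpha\rangle=0$ there.
By Proposition \ref{unique} we have $\Psi=\lambda\Phi$, and $\lambda\ge 0$ by positivity. Hence $\Phi$ is exposed.

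If $\Phi$ were a sum of maps of the forms (\ref{elem}), then $L$ would vanish at each summand, and so
$\Phi$ would be a multiple of one of them. But these maps send $P_0$ to matrices of rank at most one,
while $\Phi(P_0)$ has rank three.
\end{proof}

\section{Comments on the dimension condition}

The rank computation of \cite{ha-kye} can be recovered from the above argument. The linear functionals on
$M_2\ot\mathbb C^4$ which annihilate every $P_\alpha\ot|y_\alpha\rangle$ correspond to the solutions
$p\in\V^4$ of (\ref{row}). On this solution space, the map $p\mapsto p_2$ has a one-dimensional kernel by
Lemma \ref{lem}. Its range lies in $\spa\{1,\alpha,\beta\}$ by (\ref{deg}), and the first three rows of
$\Phi(P_\alpha)$ show that it is all of this space. So the vectors $P_\alpha\ot|y_\alpha\rangle$ span a space
of dimension $16-4=12$.

We end with a further reason for avoiding the criterion. For a non-unital map $\phi$, irreducibility should be
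required of the normalized map $\phi(I)^{-1/2}\phi(\,\cdot\,)\phi(I)^{-1/2}$. Irreducibility of $\phi$ itself,
which is the hypothesis quoted in \cite[Section 2]{ha-kye}, is not enough. To see this, let $S\in M_4$ be the
invertible matrix with columns $e_1,\ e_2,\ 2e_3,\ e_1+e_4$ in the standard basis, and put
$$
\phi(X)=S(X\oplus X)S^*,\qquad X\in M_2.
$$
Then $\phi(I)$ is nonsingular, so the left side of (\ref{dim}) is at most $12$. The vectors
$P_\alpha\ot(\bar\alpha,-1)^\ttt$ span a space of dimension six, and each copy of $X$ contributes such a space,
so (\ref{dim}) holds. In terms of matrix units, we have
$$
\phi(e_{1,1})=e_{1,1}+4e_{3,3},\qquad \phi(e_{1,2})=e_{1,2}+2e_{3,1}+2e_{3,4}.
$$
The $*$-algebra generated by these two matrices contains $e_{1,1}$, hence also $e_{1,2}$, $e_{3,1}$ and $e_{3,4}$,
and so it is $M_4$. Thus $\phi$ is irreducible. Nevertheless $\phi$ is a sum of two non-proportional completely
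positive maps, so it is not exposed. The proof of Theorem \ref{main} given here does not depend on this point,
and confirms the theorem exactly as Ha and Kye stated it.

\end{document}
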